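\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\med}{\mathsf{m}}
\newcommand{\tens}{\hat{\mathsf{t}}}
\newcommand{\cotens}{\check{\mathsf{t}}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\ev}{\mathsf{eval}}
\newcommand{\unit}{{\amalg}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\nA}{\bar A}
\newcommand{\nM}{\bar M}
\newcommand{\Biv}{$\mathsf{B4}$}
\newcommand{\Bv}{$\mathsf{B5}$}
\DeclareMathOperator{\Tr}{Tr}

\title{On Loops and Idempotency in Boolean Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

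\begin{abstract}
  Stra\ss burger proved that $1_A+1_A=1_A$ for every object $A$ of a
  flat and contractible \Bv-category. We give a short proof by a fixed
  point argument. The loop $\ell$ that occurs in the contractibility
  axiom is an ordinary trace over the object $\true\vee A$. Flatness
  then gives $\ell=1_A+\ell$, and contractibility gives $\ell=1_A$.
  The three equations that distinguish \Bv\ from \Biv\ are never used,
  so the theorem holds in every flat and contractible \Biv-category.
\end{abstract}

\section{Introduction}

\emph{Does it matter whether a classical proof uses an axiom once or
twice?} In a Boolean category, two proofs $g,h\colon A\to B$ have a sum
$g+h$, built from contraction and mix, and the question is whether
$1_A+1_A$ differs from $1_A$. One would like it to differ if the
category is to remember anything about the size of proofs.

Two plausible axioms together rule this out. \emph{Flatness} makes the
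monoid and the comonoid on each object compatible, as in a bialgebra.
\emph{Contractibility} erases the loop that appears when an identity
proof is duplicated and the two copies are cut against each other.
Stra\ss burger \cite[Section~8]{Str07} showed that
\[
  1_A+1_A=1_A
\]
in every flat and contractible \Bv-category. The purpose of this paper
is a simpler proof of that theorem.

\subsection*{From loops to fixed points}

Picture a circuit that adds its input to a feedback wire, copies the
sum, emits one copy, and feeds the other one back. Call it $\ell$. If
copying commutes with addition, the circuit can be unrolled once, and
$\ell=1+\ell$. If moreover the loop can be erased, then $\ell=1$, and so
$1=1+1$.

The obstacle is that a *-autonomous category has no feedback operator in
general. We will see that flatness provides one for the object
$\true\vee A$, and that the feedback wire can be given this type. With
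that change the argument above becomes a proof.

\subsection*{Some remarks about earlier work}

The collapse was discovered by Lamarche and Stra\ss burger
\cite[Theorem~2.4.7]{LS05}, under a faithfulness hypothesis called
graphicality. The proof in \cite{Str07} removes that hypothesis, and it
is the only proof known to us that does so. It adds three equations to
the \Biv-axioms, derives from them an identity in eight object
variables, and uses this identity to join two large diagrams, each of
which starts from four copies of the identity proof. It also needs the
coherence laws for mix and the invariance of $+$ under transposition.
None of these ingredients appears below.

Two of our four lemmas are not new, and we prove them only to be
self-contained. Lemma~\ref{lem:strong} and its argument for switch come
from \cite{Str07}. See \cite{Lam07,Kud25} for related general results,
and \cite{DP04,KL25} for calculations with switch in the presence of
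products and coproducts. Lemma~\ref{lem:unroll} is the step by which
Hasegawa \cite{Has97} and Hyland obtain fixed points from traces
\cite{JSV96}. Their observation was extended to linearly distributive
categories in \cite{BCS00}. What we add is the construction of the
trace (Lemma~\ref{lem:point}) and its identification with the loop
(Lemma~\ref{lem:loop}).

\subsection*{Outline of the paper}

Section~\ref{sec:axioms} recalls the definitions.
Section~\ref{sec:strong} shows that structural maps can be compared
componentwise, Section~\ref{sec:trace} provides the trace, and
Section~\ref{sec:main} proves the theorem. We take for granted only the
basic laws of *-autonomous categories and Fox's description of products
of comonoids.

\section{What is a flat Boolean category?}\label{sec:axioms}

We work in a *-autonomous category \cite{Bar79} with tensor
$(\wedge,\true)$, par $(\vee,\false)$, and negation $A\mapsto\nA$, where
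$\overline{A\wedge B}=\bar B\vee\nA$. The double negation and de~Morgan
isomorphisms are left implicit. We write $\alpha$ and $\sigma$ for
associativity and twist of $\wedge$, and $\tau$ for the map that
exchanges the middle two of four $\wedge$-factors. The name of an object
also stands for its identity, and associativity and unit isomorphisms
are usually omitted.

The internal hom from $A$ to $B$ is $\nA\vee B$, with evaluation
$\ev_{A,B}\colon A\wedge(\nA\vee B)\to B$. Put
$\varepsilon_A=\ev_{A,\false}\colon A\wedge\nA\to\false$. A map
$h\colon A\to B$ is determined by its transpose
$\varepsilon_B\circ(h\wedge\bar B)$. The map
$\eta_A\colon\true\to\nA\vee A$ and the \emph{switch}
$\sw_{A,B,C}\colon(A\vee B)\wedge C\to A\vee(B\wedge C)$ are defined by
\begin{equation}\label{eq:eval}
  \ev_{A,A}\circ(A\wedge\eta_A)=1_A,\qquad
  \ev_{A,B\wedge C}\circ(A\wedge\sw_{\nA,B,C})=\ev_{A,B}\wedge C .
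\end{equation}
Switch is natural and self-dual, and the following laws are standard
(cf.~\cite{CS97}). Here $h\colon A\to B$ is arbitrary.
\begin{gather}
  \sw_{A,B,\true}=1,\qquad \sw_{\false,B,C}=1,\qquad
  \sw_{A,B,C\wedge D}=\sw_{A,B\wedge C,D}\circ(\sw_{A,B,C}\wedge D),
  \label{eq:switch}\\
  (\bar h\vee B)\circ\eta_B=(\nA\vee h)\circ\eta_A,
  \label{eq:eta}\\
  \ev_{A,C}\circ(A\wedge(\bar h\vee C))
    =\ev_{B,C}\circ(h\wedge(\bar B\vee C)),
  \label{eq:dinat}\\
  \varepsilon_{A\wedge B}=\varepsilon_A\circ(A\wedge\ev_{B,\nA}).
  \label{eq:eps}
\end{gather}
Conjugating $\sw$ by twists gives
$\sw'_{A,B,C}\colon A\wedge(B\vee C)\to(A\wedge B)\vee C$. The following
two composites are dual to each other:
\begin{align*}
  \tens_{A,B,C,D}&=(A\vee\sw')\circ\sw\colon
    (A\vee B)\wedge(C\vee D)\to A\vee(B\wedge C)\vee D,\\
  \cotens_{A,B,C,D}&=\sw\circ(\sw'\wedge D)\colon
    A\wedge(B\vee C)\wedge D\to(A\wedge B)\vee(C\wedge D).
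\end{align*}

Now let each object carry a cocommutative comonoid
$\Delta_A\colon A\to A\wedge A$, $\Pi^A\colon A\to\true$. As in
\cite{Str07}, negation exchanges these comonoids with commutative
monoids $\nabla_A\colon A\vee A\to A$, $\unit^A\colon\false\to A$, so
every equation comes with a dual. For arbitrary maps we write
\[
  \pair{g,h}=(g\wedge h)\circ\Delta,\qquad
  [g,h]=\nabla\circ(g\vee h).
\]
The projections of $A\wedge B$ are $\pi_1=A\wedge\Pi$ and
$\pi_2=\Pi\wedge B$, and the injections into $A\vee B$ are
$\iota_1=A\vee\unit$ and $\iota_2=\unit\vee B$. A map is \emph{strong}
if it is a morphism both of comonoids and of monoids. The next two
definitions are those of \cite{Str07}.\footnote{There the preorder
reflection of the category is also required to be a Boolean algebra.
This plays no role here.}

\begin{definition}
  Such a category is a \emph{\Biv-category} if it has a natural,
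  self-dual \emph{medial} map
  $\med_{A,B,C,D}\colon(A\wedge B)\vee(C\wedge D)\to
  (A\vee C)\wedge(B\vee D)$, and
  \begin{gather}
    \Pi^\true=1_\true,\qquad
    \Delta_{A\wedge B}=\tau\circ(\Delta_A\wedge\Delta_B),
    \tag{$\mathsf{B2}$}\label{eq:B2}\\
    \Pi^{A\vee B}=\nabla_\true\circ(\Pi^A\vee\Pi^B),\qquad
    \Delta_{A\vee B}=\med\circ(\Delta_A\vee\Delta_B),
    \tag{$\mathsf{B3}$}\label{eq:B3}\\
    \med\circ(\sigma\vee\sigma)=\sigma\circ\med,
    \tag{$\med$-$\sigma$}\label{eq:mtwist}\\
    (\med\wedge1)\circ\med\circ(\alpha\vee\alpha)
      =\alpha\circ(1\wedge\med)\circ\med,
    \tag{$\med$-$\alpha$}\label{eq:massoc}\\
    \med_{A,B,C,D\wedge E}\circ\sw_{A\wedge B,C\wedge D,E}
      =((A\vee C)\wedge\sw_{B,D,E})\circ(\med_{A,B,C,D}\wedge E).
    \tag{$\med$-$\sw$}\label{eq:ms}
  \end{gather}
\end{definition}

A \emph{\Bv-category} is a \Biv-category satisfying three further
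equations, which we will not need.

\begin{definition}
  A \Biv-category is \emph{flat} if all $\Delta_A$, $\Pi^A$, $\nabla_A$,
  and $\unit^A$ are strong. It is \emph{contractible} if, for all $A$,
  \begin{equation}\label{eq:contr}
    (\nA\vee\varepsilon_A\vee A)\circ\tens_{\nA,A,\nA,A}\circ
    \Delta_{\nA\vee A}\circ\eta_A=\eta_A .
  \end{equation}
\end{definition}

In the flat case the two canonical maps $\false\to\true$ agree, because
$\unit^\true=\Pi^\true\circ\unit^\true=\Pi^\false$. The mix map that
they induce, and the sum of $g,h\colon A\to B$, are
\begin{equation}\label{eq:sum}
  \mix_{A,B}=\sw'_{A,\true,B}\circ(A\wedge\iota_2)\colon
  A\wedge B\to A\vee B,\qquad
  g+h=\nabla_B\circ\mix_{B,B}\circ\pair{g,h}.
\end{equation}

From now on we fix a flat \Biv-category.

\section{Strong maps}\label{sec:strong}

\begin{lemma}\label{lem:strong}
  The strong maps are closed under composition, $\wedge$, $\vee$, and
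  negation. They include the associativity, twist, and unit
  isomorphisms, and the switches. In the category of strong maps,
  $\wedge$ is the product, $\true$ is terminal, and $\vee$ is the
  coproduct.
\end{lemma}

\begin{proof}
  The cocommutative comonoids in a symmetric monoidal category inherit
  its symmetric monoidal structure, and on them this structure is
  Cartesian \cite{Fox76}. Since a comultiplication determines its
  counit, \eqref{eq:B2} says that $\true$ and $A\wedge B$ carry the
  inherited comonoids. Comonoid morphisms are closed under $\vee$ as
  well, by \eqref{eq:B3} and naturality of $\med$. Together with
  duality, this gives the closure properties.

  By flatness $(A\wedge\Pi)\circ\Delta\colon A\to A\wedge\true$ is
  strong. Hence so is its inverse, the unit isomorphism, and likewise on
  the left. So the projections are strong, as are pairs of strong maps.
  Thus $\wedge$ is the product for strong maps, and $\alpha$ and
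  $\sigma$ are strong because they are tuples of projections. The claims
  about $\vee$ are dual.

  It remains to treat switch. Equation \eqref{eq:ms} says that attaching
  a factor to $D$ commutes with medial. By \eqref{eq:mtwist}, so does
  attaching a factor to $C$. Attaching first $E$ to $C$ and then $F$ to
  $D$, and using \eqref{eq:switch}, we get
  \[
    \med_{A,B,C\wedge E,D\wedge F}\circ(1\vee\tau)\circ
    \sw_{A\wedge B,C\wedge D,E\wedge F}
    =(\sw_{A,C,E}\wedge\sw_{B,D,F})\circ\tau\circ(\med\wedge E\wedge F).
  \]
  Precomposing with $(\Delta\vee\Delta)\wedge\Delta$ gives
  $\Delta\circ\sw=(\sw\wedge\sw)\circ\Delta$, by naturality,
  \eqref{eq:B2}, and \eqref{eq:B3}. For the counit,
  \[
    \Pi\circ\sw_{A,B,C}=\Pi\circ(A\vee(B\wedge\Pi))\circ\sw_{A,B,C}
    =\Pi\circ\sw_{A,B,\true}\circ(1\wedge\Pi)=\Pi .
  \]
  So switch is a comonoid morphism, and by self-duality it is strong.
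\end{proof}

The lemma makes no claim about $\eta$, $\varepsilon$, or $\ev$, and we
will not apply the universal properties to maps that contain them.

\section{Some remarks on traces}\label{sec:trace}

For an object $M$, put $M^*=\nM\vee\true$ and
$v_M=\ev_{M,\true}\colon M\wedge M^*\to\true$.

\begin{definition}
  A \emph{coevaluation} for $M$ is a map $c\colon\true\to M\wedge M^*$
  with
  \begin{equation}\label{eq:snake}
    (v_M\wedge M)\circ(M\wedge(\sigma\circ c))=1_M .
  \end{equation}
  Given $c$, the \emph{trace} of $h\colon X\wedge M\to Y\wedge M$ is
  \[
    \Tr(h)=(Y\wedge v_M)\circ(h\wedge M^*)\circ(X\wedge c)\colon X\to Y .
  \]
\end{definition}

This is the usual trace over a dualizable object \cite{JSV96,PS14}. By
functoriality of $\wedge$, whatever does not touch the last factor can
be moved out of the trace. In particular,
$\Tr((k\wedge M)\circ h)=k\circ\Tr(h)$.

\begin{lemma}\label{lem:unroll}
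  Let $M$ have a coevaluation. For all $g\colon X\wedge M\to Y$ and
  $h\colon X\wedge M\to M$,
  \[
    \Tr\pair{g,h}=g\circ\pair{1_X,\Tr(\Delta_M\circ h)} .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:B2} we have
  $\pair{g,h}=(g\wedge M)\circ(X\wedge\pair{\pi_2,h})\circ
  (\Delta_X\wedge M)$, so
  $\Tr\pair{g,h}=g\circ\pair{1_X,\Tr\pair{\pi_2,h}}$. Now
  $\Tr\pair{\pi_2,h}$ and $\Tr(\Delta\circ h)$ are the same string
  diagram, a cycle through $h$ and $\Delta$. Explicitly, consider
  \[
    X\xrightarrow{X\wedge c\wedge c}
    X\wedge M\wedge M^*\wedge M\wedge M^*
    \xrightarrow{h\wedge1\wedge\Delta\wedge1}
    M\wedge M^*\wedge M\wedge M\wedge M^*\longrightarrow M,
  \]
  where the last arrow applies $v_M$ to the factors $(1,5)$ and to the
  factors $(4,2)$. Cancelling the second $c$ against $(1,5)$ by
  \eqref{eq:snake} leaves $\Tr(\Delta\circ h)$. Cancelling instead the
  first $c$ against $(4,2)$ leaves $\Tr\pair{\pi_2,h}$.
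\end{proof}

\begin{lemma}\label{lem:point}
  If $z\colon\true\to M$ is strong, then
  $c=\pair{[z\circ\Pi,1_M],\,\nM\vee\Pi}\circ\eta_M$ is a coevaluation
  for $M$.
\end{lemma}

\begin{proof}
  We have $\sigma\circ c=p\circ\eta_M$, where
  $p=\pair{\nM\vee\Pi,\,[z\circ\Pi,1_M]}\colon
  \nM\vee M\to(\nM\vee\true)\wedge M$. The map
  $\sw_{\nM,\true,M}\circ p$ is strong, so it is determined by its
  restrictions to the two summands. By naturality of switch and
  \eqref{eq:switch}, these are
  \begin{align*}
    \sw\circ p\circ\iota_1&=\sw\circ(M^*\wedge z)\circ\iota_1
      =(\nM\vee z)\circ\sw_{\nM,\true,\true}\circ\iota_1=\iota_1,\\
    \sw\circ p\circ\iota_2&=\sw\circ((\unit\vee\true)\wedge M)
      =(\unit\vee M)\circ\sw_{\false,\true,M}=\iota_2 .
  \end{align*}
  Hence $\sw\circ p=1$, and \eqref{eq:eval} gives
  \[
    (v_M\wedge M)\circ(M\wedge(p\circ\eta_M))
    =\ev_{M,M}\circ(M\wedge(\sw\circ p\circ\eta_M))=1_M .\qedhere
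  \]
\end{proof}

\section{Loops and idempotency}\label{sec:main}

Fix an object $A$. Let $M=\true\vee A$, with injections
$z\colon\true\to M$ and $i\colon A\to M$, and with the coevaluation $c$
of Lemma~\ref{lem:point}. The addition and the circuit described in the
introduction are
\[
  a=\nabla_A\circ\sw'_{A,\true,A}\colon A\wedge M\to A,\qquad
  \ell=\Tr\bigl((A\wedge i)\circ\Delta_A\circ a\bigr)\colon A\to A .
\]
The maps $z$, $i$, and $a$ are strong by Lemma~\ref{lem:strong}.

\begin{lemma}\label{lem:loop}
  If the category is contractible, then $\ell=1_A$.
\end{lemma}

\begin{proof}
  Negating \eqref{eq:contr} for the object $\nA$ gives
  \begin{equation}\label{eq:cocontr}
    \varepsilon_A\circ\nabla_{A\wedge\nA}\circ\cotens_{A,\nA,A,\nA}
    \circ(A\wedge\eta_A\wedge\nA)=\varepsilon_A .
  \end{equation}
  It suffices to show that the left side is the transpose of $\ell$. Put
  \[
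    q=\pair{\Pi\vee A,\,\nA\vee\Pi}\colon\nA\vee A\to M\wedge A^*,\qquad
    b=\nabla_{\nA}\circ\sw_{\nA,\true,\nA}\colon A^*\wedge\nA\to\nA .
  \]
  We have $\pi_j\circ\nabla=\nabla\circ(\pi_j\vee\pi_j)$, and by
  \eqref{eq:switch} also $\cotens_{A,\true,A,\true}=\sw'_{A,\true,A}$
  and $\cotens_{\true,\nA,\true,\nA}=\sw_{\nA,\true,\nA}$. So, by
  naturality of $\cotens$, the two projections of the strong map
  $\nabla_{A\wedge\nA}\circ\cotens$ are
  $a\circ(A\wedge(\Pi\vee A)\wedge\Pi)$ and
  $b\circ(\Pi\wedge(\nA\vee\Pi)\wedge\nA)$. Therefore
  \[
    \nabla_{A\wedge\nA}\circ\cotens
    =(a\wedge b)\circ(A\wedge q\wedge\nA).
  \]
  Since $\nabla_{\nA}$ is the negation of $\Delta_A$, equations
  \eqref{eq:dinat}, \eqref{eq:eps}, and \eqref{eq:eval} give
  \[
    \varepsilon_A\circ(A\wedge b)
    =\varepsilon_{A\wedge A}\circ(\Delta_A\wedge\sw_{\nA,\true,\nA})
    =\varepsilon_A\circ(A\wedge v_A\wedge\nA)\circ
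      (\Delta_A\wedge A^*\wedge\nA).
  \]
  By these two equations, the left side of \eqref{eq:cocontr} is the
  transpose of
  \begin{equation}\label{eq:loop}
    (A\wedge v_A)\circ((\Delta_A\circ a)\wedge A^*)\circ
    (A\wedge(q\circ\eta_A)).
  \end{equation}
  Finally, let $i^*=\bar\imath\vee\true\colon M^*\to A^*$. Because $i$
  and $\bar\imath$ are strong, \eqref{eq:eta} yields
  \begin{align*}
    (M\wedge i^*)\circ c
    &=\pair{[z\circ\Pi,1_M],\,\nA\vee\Pi}\circ(\bar\imath\vee M)\circ\eta_M\\
    &=\pair{[z\circ\Pi,1_M],\,\nA\vee\Pi}\circ(\nA\vee i)\circ\eta_A
     =q\circ\eta_A .
  \end{align*}
  Substitute this into \eqref{eq:loop}, and use
  $v_A\circ(A\wedge i^*)=v_M\circ(i\wedge M^*)$, which is an instance of
  \eqref{eq:dinat}. The result is the definition of $\ell$.
\end{proof}

\begin{theorem}\label{thm:main}
  Every object $A$ of a flat and contractible \Biv-category satisfies
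  $1_A+1_A=1_A$. In particular, this holds in every flat and
  contractible \Bv-category.
\end{theorem}

\begin{proof}
  Since $a$ is strong,
  $(A\wedge i)\circ\Delta_A\circ a=\pair{a,i\circ a}$. Since $i$ is
  strong, $\Delta_M\circ i=(i\wedge M)\circ(A\wedge i)\circ\Delta_A$,
  and so $\Tr(\Delta_M\circ i\circ a)=i\circ\ell$. By
  Lemma~\ref{lem:unroll} and \eqref{eq:sum},
  \[
    \ell=\Tr\pair{a,\,i\circ a}
    =a\circ\pair{1_A,\,\Tr(\Delta_M\circ i\circ a)}
    =a\circ\pair{1_A,\,i\circ\ell}
    =1_A+\ell .
  \]
  By Lemma~\ref{lem:loop} we have $\ell=1_A$.
\end{proof}

\begin{remark}
  The equation $\ell=1_A+\ell$ was obtained without contractibility. So
  in every flat \Biv-category the loop absorbs the identity, and the
  only role of contractibility is to say which map the loop is.
\end{remark}

\begin{thebibliography}{BCS00}

\bibitem[Bar79]{Bar79}
M.~Barr. \emph{*-Autonomous Categories}. Lecture Notes in Mathematics
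752, Springer, 1979.

\bibitem[BCS00]{BCS00}
R.~F. Blute, J.~R.~B. Cockett, and R.~A.~G. Seely. Feedback for linearly
distributive categories: traces and fixpoints. \emph{J. Pure Appl.
Algebra}, 154:27--69, 2000.

\bibitem[CS97]{CS97}
J.~R.~B. Cockett and R.~A.~G. Seely. Weakly distributive categories.
\emph{J. Pure Appl. Algebra}, 114:133--173, 1997.

\bibitem[DP04]{DP04}
K.~Do\v{s}en and Z.~Petri\'c. \emph{Proof-Theoretical Coherence}. KCL
Publications, London, 2004.

\bibitem[Fox76]{Fox76}
T.~Fox. Coalgebras and Cartesian categories. \emph{Comm. Algebra},
4(7):665--667, 1976.

\bibitem[Has97]{Has97}
M.~Hasegawa. Recursion from cyclic sharing: traced monoidal categories
and models of cyclic lambda calculi. In \emph{TLCA 1997}, LNCS 1210,
pages 196--213. Springer, 1997.

\bibitem[JSV96]{JSV96}
A.~Joyal, R.~Street, and D.~Verity. Traced monoidal categories.
\emph{Math. Proc. Cambridge Philos. Soc.}, 119:447--468, 1996.

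\bibitem[KL25]{KL25}
R.~Kudzman-Blais and J.-S.~P. Lemay. Cartesian linearly distributive
categories: revisited. arXiv:2509.04435, 2025.

\bibitem[Kud25]{Kud25}
R.~Kudzman-Blais. Linearly distributive Fox theorem. arXiv:2506.02180,
2025.

\bibitem[Lam07]{Lam07}
F.~Lamarche. Exploring the gap between linear and classical logic.
\emph{Theory Appl. Categ.}, 18(17), 2007.

\bibitem[LS05]{LS05}
F.~Lamarche and L.~Stra\ss burger. Constructing free Boolean categories.
In \emph{LICS 2005}, pages 209--218. IEEE, 2005.

\bibitem[PS14]{PS14}
K.~Ponto and M.~Shulman. Traces in symmetric monoidal categories.
\emph{Expo. Math.}, 32:248--273, 2014.

\bibitem[Str07]{Str07}
L.~Stra\ss burger. On the axiomatisation of Boolean categories with and
without medial. \emph{Theory Appl. Categ.}, 18:536--601, 2007.
arXiv:cs/0512086.

\end{thebibliography}

\end{document}
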